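\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbf P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Borel summation for SDEs driven by fBm]{Borel summation of the operators associated with a stochastic differential equation driven by fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baudoin and Coutin attached to an equation driven by a fractional Brownian motion a sequence of differential operators, which give a divergent small time development of $\E f(X_t)$. For analytic elliptic vector fields and every $H>\frac14$, we prove that a Borel summation of this development gives $\E f(X_t)$ exactly, at all times. As an application, the Baudoin--Coutin system of partial differential equations characterizes the invariant measures. For each $H\neq\frac12$, this characterization fails for some smooth elliptic vector fields.
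\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main result}

Let $B=(B^1,\dots,B^d)$ be a fractional Brownian motion with Hurst parameter $H\in(\frac14,1)$. Its components are independent centered Gaussian processes with covariance
\[
R(s,t)=\tfrac12\left(s^{2H}+t^{2H}-|t-s|^{2H}\right).
\]
We consider on $\R^n$ the equation
\begin{equation}\label{sde}
X^x_t=x+\sum_{i=1}^d\int_0^tV_i(X^x_s)\,dB^i_s ,
\end{equation}
understood in the rough paths sense \cite{CQ}, and we put $\PP_tf(x)=\E f(X_t^x)$. Baudoin and Coutin \cite{BC} proved, for $H>\frac13$, that as $t\to0$
\begin{equation}\label{dev}
\PP_tf\sim\sum_{k\ge0}t^{2kH}\,\Gamma_kf,\qquad
\Gamma_k=\sum_{I=(i_1,\dots,i_{2k})}\E\Big(\int_{\Delta^{2k}[0,1]}dB^I\Big)V_{i_1}\cdots V_{i_{2k}}.
\end{equation}
Here $\Delta^{2k}[0,1]$ is the simplex $0<t_1<\dots<t_{2k}<1$, and $\Gamma_0$ is the identity. They deduced that an invariant probability measure $\mu$, that is, one with $\mu\PP_t=\mu$ for all $t$, satisfies $\Gamma_k^*\mu=0$ for all $k\ge1$.

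For $H=\frac12$, the operator $\Gamma_1$ generates $\PP_t$, and the equation $\Gamma_1^*\mu=0$ is also sufficient for invariance \cite{Ech}. For $H\ne\frac12$ there is no semigroup, and the series \eqref{dev} generally diverges. This leaves two questions. Do the $\Gamma_k$ determine $\PP_t$, as a generator does? Is the system $\Gamma_k^*\mu=0$ sufficient for invariance?

Let $\mathcal A$ be the space of functions on $\R^n$ which have a bounded holomorphic extension to some strip $\Sigma_\rho=\{x\in\C^n:|\Im x|<\rho\}$. It contains all periodic analytic functions. Our assumptions are:
\begin{itemize}
\item[(A)] the components of the real vector fields $V_i$ belong to $\mathcal A$;
\item[(E)] $\sum_i\langle V_i(x),\xi\rangle^2\ge c|\xi|^2$ for some $c>0$ and all $x,\xi\in\R^n$.
\end{itemize}
We fix a function $\chi$, supported in an interval $[-a_\chi,a_\chi]$, with $\chi(0)=1$ and such that for every $\gamma<1$
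\begin{equation}\label{chi}
\Lambda(w):=\int e^{ws}\chi(s)\,ds\quad\text{satisfies}\quad|\Lambda(w)|\le C_\gamma\, e^{a_\chi|\Re w|-|w|^\gamma},\quad w\in\C.
\end{equation}
One may take a multiple of the density of $\sum_{k\ge2}U_k/(k\log^2k)$, with $U_k$ independent and uniform on $[-1,1]$.

\begin{theorem}\label{main}
Assume $H>\frac14$ and {\rm(A)}.
\begin{enumerate}
\item For $f\in\mathcal A$, the series
\[
\mathcal Bf(s,x)=\sum_{k\ge0}\frac{s^k}{k!}\,\Gamma_kf(x)
\]
converges near $s=0$. For every $S>0$ it extends holomorphically to a neighborhood of $[0,S]$. The neighborhood, and a bound on it, are independent of $x$. Moreover, uniformly in $x$, as $t\to0$,
\[
\PP_tf(x)=t^{-2H}\int_0^Se^{-s/t^{2H}}\mathcal Bf(s,x)\,ds+O\big(e^{-S/t^{2H}}\big).
\]
\item Assume also {\rm(E)}, and let $f$ be smooth and bounded with all its derivatives. There is a holomorphic function $\tau\mapsto \mathbf Q_\tau f(x)$ on $\{\Re\tau>0\}$ with $\mathbf Q_{t^{2H}}f=\PP_tf$. For every $T$ there is a constant $C$ such that
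\[
|\mathbf Q_\tau f(x)|\le\|f\|_{C^n_b}\exp\Big(C\big(|\tau|/\Re\tau\big)^C\Big),\qquad 0<\Re\tau\le T.
\]
\item Assume also {\rm(E)}. For $f\in\mathcal A$ and every $t>0$, uniformly in $x$,
\[
\PP_tf(x)=\lim_{R\to\infty}\int_0^\infty e^{-s}\,\mathcal Bf(t^{2H}s,x)\,\chi(s/R)\,ds .
\]
\end{enumerate}
\end{theorem}

Thus the numbers $\Gamma_kf(x)$ determine $\PP_tf(x)$ for all $t>0$.

\begin{theorem}\label{inv}
Assume $H>\frac14$.
\begin{enumerate}
\item Under {\rm(A)} and {\rm(E)}, a probability measure $\mu$ on $\R^n$ is invariant if and only if $\Gamma_k^*\mu=0$ for all $k\ge1$. For periodic vector fields the same holds on the torus.
\item If $H\ne\frac12$, there are smooth elliptic vector fields on the two-dimensional torus for which the Lebesgue measure solves this system and is not invariant.
\end{enumerate}
\end{theorem}

\begin{remark}
The Laplace integral in Theorem \ref{main}(3) is a smoothly truncated improper integral. We do not claim that it converges absolutely, as it would in the Nevanlinna--Sokal theorem \cite{Sok}. We also leave open whether Theorem \ref{inv}(1) holds without {\rm(E)}. Example \ref{heis} shows that, for $H<\frac12$, H\"ormander's condition does not give holomorphy in a half-plane.
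\end{remark}

\begin{remark}
The development \eqref{dev} was extended to equations with drift in \cite{NNRT}. For analytic coefficients, the pathwise Taylor series converges up to a random time \cite{Ben,BZ,FZ}. Such results do not recover an expectation at a fixed time, but we borrow their use of a complex noise intensity. Borel summability is known for the heat equation \cite{LMS}, for heat kernels with a potential \cite{Har}, and for some diffusions with additive Brownian noise \cite{AS}. These works start from a parabolic equation for $\PP_t$, which is not available here. To our knowledge no exact summation of \eqref{dev} was known for $H\neq\frac12$ and general non-commuting fields.
\end{remark}

The main point is to give the noise a complex variance. Gaussian measures with non-real variance have infinite total variation on path space \cite{Cam}. We move each wavelet coefficient of $B$ onto its own contour, of bounded imaginary part, and this makes the variation finite. Contours of this kind appear in finite dimension in \cite{LR}. We then show that, thanks to (E), a small real part of the noise compensates for the imaginary part of the path, at a cost which is subquadratic in the Cameron--Martin norm.

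\medskip
\noindent\emph{Notation.} Fix $\alpha<H$, with $\alpha>\frac14$ if $H\le\frac12$, and $\alpha>\frac{1+2H}4$ if $H>\frac12$. Paths in $\C^d$ are viewed as paths in $\R^{2d}$, and $\omega_{s,t}=\omega_t-\omega_s$. We write $\|\omega\|_I$ for the homogeneous $1/\alpha$-variation norm of the rough path $\omega$ on $I$, and $\|\omega\|_\alpha$ for its homogeneous $\alpha$-H\"older norm on $[0,1]$. If $H\le\frac12$ we put
\[
\mathcal E_h(I)=\iint_{I^2}\frac{|h_{s,t}|^2}{|t-s|^{2+2\alpha}}\,ds\,dt,\qquad |h|_*=\mathcal E_h([0,1])^{1/2}.
\]
If $H>\frac12$ we put $|h|_*=\|h\|_\alpha$. Let $\Phi_{s,t}(\omega)$ be the flow of $dX=\sum V_i(X)d\omega^i$, with $\Phi_{t,s}=\Phi_{s,t}^{-1}$, and let $F(\omega)=f(\Phi_{0,1}(\omega)x)$. By scaling,
\[
\PP_tf(x)=\E F(t^HB).
\]
Constants never depend on $x$. The appendix contains the standard facts (R1)--(R3) and (G), and the wavelet expansion $B=\sum_j\xi_je_j$, whose partial sums we denote by $B^{(m)}$.

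\section{Commutative case}

This case shows what to expect. If the $V_i$ commute, then $F(\omega)$ is a function $\tilde F(\omega_1)$ of the endpoint \cite{BC}. For $d=2$, polar coordinates give
\[
\PP_tf(x)=\int_0^\infty e^{-s}\,b(t^{2H}s)\,ds,\qquad b(s)=\frac1{2\pi}\int_0^{2\pi}\tilde F\big(\sqrt{2s}\,(\cos\theta,\sin\theta)\big)\,d\theta .
\]
So $\mathcal Bf=b$ is a spherical mean of the noise. Even here \eqref{dev} diverges. For $n=d=1$, $V_1=\partial_x$ and $f(x)=(1+x^2)^{-1}$, one finds
\[
\Gamma_kf(0)=(-1)^k\frac{(2k)!}{2^kk!},\qquad \mathcal Bf(s,0)=(1+2s)^{-1/2}.
\]
In the general case we take spherical means in finitely many modes, and treat the other modes by a Taylor development.

\section{Borel transform of the development of $\PP_t$}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Put $g(z)=\E F(z^{-1/2}B)$ and fix $S>0$. Let $M$ bound $f$ on a strip. For $v\in\R^N$ write $e(v)=\sum_{j\le N}v_je_j$. By Lemma \ref{wave} and (R3), these paths are bounded for $|\cdot|_*$, uniformly in $N$ and $|v|\le1$.

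By (R1) and (R2), there is therefore $\varepsilon>0$, independent of $N$, with the following property. For $|v|\le 1$ and a real geometric rough path $y$, the function $F(\zeta e(v)+\theta y)$ is holomorphic and bounded by $M$ when $\zeta$ is within $\varepsilon$ of $[-\sqrt{2S},\sqrt{2S}]$ and $|\theta|\,\|y\|_\alpha\le\varepsilon$. Indeed, the trajectory stays close to the real trajectory driven by $(\Re\zeta)e(v)$.

The Taylor coefficients in $\theta$ satisfy $|F_k(\zeta,v,y)|\le M(\|y\|_\alpha/\varepsilon)^k$. For real $\zeta$ and all real $\theta$,
\begin{equation}\label{taylor}
\Big|F(\zeta e(v)+\theta y)-\sum_{k<2K}F_k\,\theta^k\Big|\le3M\big(2|\theta|\,\|y\|_\alpha/\varepsilon\big)^{2K}.
\end{equation}
If $2|\theta|\|y\|_\alpha\le\varepsilon$, this follows by summing the tail of the series. Otherwise one bounds each term on the left separately. Taking $v=0$ and $y=B$ in \eqref{taylor}, we obtain \eqref{dev}, uniformly in $x$, for all $H>\frac14$.

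By Lemma \ref{wave} and (G), we can choose $N=2m$ so large that $Y=B-B^{(N)}$ satisfies
\[
\E(\|Y\|_\alpha/\varepsilon)^{2k}\le k!\,(30S)^{-k}\qquad\text{for all }k.
\]
The odd coefficients $F_k(\zeta,v,Y)$ are centered, by symmetry. Put
\[
a_k=\E F_{2k}(\zeta,v,Y),\qquad p(\zeta,v,s)=\sum_k\frac{a_ks^k}{k!}.
\]
Then $|a_k|\le Mk!(30S)^{-k}$, so $p$ is holomorphic in $(\zeta,s)$ for $|s|<30S$.

Let $z\ge2/S$, $K=\lceil Sz/2\rceil$ and $\theta=z^{-1/2}$. The expectation of the right side of \eqref{taylor} is at most $3M(4/30)^K\le3Me^{-Sz}$. Next we compare $\sum_{k<K}a_kz^{-k}$ with $z\int_0^Se^{-zs}p\,ds$. The terms $k\ge K$ of the integral contribute at most $2M\,30^{-K}$. For $k<K$ and $s\ge S$ we have $(s/S)^k\le e^{z(s-S)/2}$, so extending the $k$-th integral to infinity costs at most $2M\,30^{-k}e^{-Sz}$. Hence, for real $\zeta$,
\[
\E F\big(\zeta e(v)+z^{-1/2}Y\big)=z\int_0^Se^{-zs}p(\zeta,v,s)\,ds+O(e^{-Sz}).
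\]

We integrate this over $u=\zeta v\in\R^{2m}$ against $(z/2\pi)^me^{-z|u|^2/2}du$. We take $s+|u|^2/2$ as a new variable, again called $s$, and discard the region where it exceeds $S$. This gives
\[
g(z)=z^{m+1}\int_0^Se^{-zs}q(s)\,ds+O(z^{m+1}e^{-Sz}),
\]
where
\[
q(s)=\Big(\frac s\pi\Big)^m\int_{|v|\le1}p\big(\sqrt{2s},v,s(1-|v|^2)\big)\,dv .
\]
The last integral is even in $\sqrt{2s}$. So $q$ is holomorphic near $[0,S]$, and it vanishes to order $m$ at $0$. After $m$ integrations by parts,
\[
g(z)=z\int_0^Se^{-zs}q^{(m)}(s)\,ds+O(z^{m+1}e^{-Sz}).
\]
Watson's lemma and \eqref{dev} show that the Taylor series of $q^{(m)}$ at $0$ is $\mathcal Bf$. Applying the result with $S+1$ in place of $S$ removes the factor $z^{m+1}$.
\end{proof}

\section{Estimate along complex paths}

We now assume (A) and (E), and we fix $\sigma_0>0$, on which constants may depend. If $H\le\frac12$, let $Z=\sqrt{c_0}\,W$, where $W$ is a $d$-dimensional Brownian motion and $c_0$ is given by Lemma \ref{split}. If $H>\frac12$, let $Z$ be a copy of $B$. For $0<\sigma\le\sigma_0$ and $h$ in the Cameron--Martin space $\mathcal H_Z$, put
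\[
G(h)=\E F(\sigma(h+Z)).
\]
By the Cameron--Martin formula, $G$ extends to an entire function on the complexification of $\mathcal H_Z$, and
\begin{equation}\label{trivial}
|G(h+ik)|\le\|f\|_\infty\exp\big(|k|^2_{\mathcal H_Z}/2\big).
\end{equation}
We need a bound which involves only weak norms of the imaginary part.

\begin{proposition}\label{tube}
There are $\beta<2$ and $C$ with the following property. Let $L,r\ge1$ and $\omega=\omega^0+\omega^1$, where $\omega^0,\omega^1$ are $C^1$ paths in the complexification of $\mathcal H_Z$ with
\[
\|\omega^0\|_\alpha\le L,\qquad|\omega^1|_*\le Lr,\qquad|\Im\omega^1_{s,t}|\le L|t-s|^\alpha .
\]
Then, for all $0<\sigma\le\sigma_0$,
\[
|G(\omega)|\le\|f\|_{C_b^n}\exp(CL^Cr^\beta).
\]
\end{proposition}

In both proofs we normalize $\|f\|_{C^n_b}=1$, and $\varepsilon$ is a small constant depending only on $H$, $V$ and $\sigma_0$. We put
\[
\omega_\zeta=\sigma(\Re\omega+\zeta\Im\omega),\qquad G_\zeta=G(\Re\omega+\zeta\Im\omega).
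\]
The function $G_\zeta$ is entire in $\zeta$, and we have to bound it at $\zeta=i$.

\subsection{The case $H\le\frac12$}
The counting of intervals below is in the spirit of \cite{CLL}. Removing a driver by its flow is the classical transformation used for rough equations in \cite{CFO}. Throughout, $|\zeta|\le2$.

\medskip
\noindent\emph{Step 1: a partition.} The function $\mathcal E=L^{-2}\mathcal E_{\omega^1}$ is superadditive, and $\mathcal E([0,1])\le r^2$. Put
\[
\ell(I)=L|I|^\alpha(1+\mathcal E(I))^{1/2}.
\]
By (R1) and (R3), $\|\omega_\zeta\|_I\le C\ell(I)$. Let $\mathcal P$ be the partition of $[0,1]$ into the maximal dyadic intervals with $\ell(I)\le\varepsilon$.

Let $n_j$ be the number of dyadic intervals of length $2^{-j}$ with $\ell(I)>\varepsilon$. If $2^{2\alpha j}\ge2L^2/\varepsilon^2$, each of them has $\mathcal E(I)\ge\varepsilon^22^{2\alpha j}/(2L^2)$. For the other $j$ we use $n_j\le 2^j$. Thus, for all $j$,
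\[
n_j\le\min(2^j,Q2^{-2\alpha j}),\qquad Q=CL^Cr^2 .
\]
In particular $\mathcal P$ is finite. Since $4\alpha>1$,
\begin{equation}\label{count}
\sum_{I\in\mathcal P}|I|^{2\alpha-1}\le1+C\sum_{j\ge0}\min\big(2^{j(2-2\alpha)},Q2^{j(1-4\alpha)}\big)\le CQ^{\frac{2-2\alpha}{1+2\alpha}}\le CL^Cr^\beta ,
\end{equation}
where $\beta=\frac{4-4\alpha}{1+2\alpha}<2$.

\medskip
\noindent\emph{Step 2: the imaginary part of the flow.} Let $I=[a,b]\in\mathcal P$, $\delta=|I|$ and $\psi_\zeta=\Phi_{b,a}(\omega_\zeta)$. By (R2), $\psi_\zeta$ is holomorphic and $C\varepsilon$-close to the identity on a fixed strip. We claim that, on a smaller fixed strip,
\begin{equation}\label{imag}
|\psi_\zeta-\psi_0|\le C\sigma L\delta^\alpha .
\end{equation}
Variation of constants gives
\[
\partial_\zeta\psi_\zeta(y)=-\sigma\int_IM_t\,d\Im\omega_t,\qquad M_t=D\Phi_{t,a}(\Phi_{b,t}y)\,V(\Phi_{b,t}y),
\]
where $V$ is the matrix with columns $V_i$. By the flow property, (R2) and Cauchy's inequalities, $|M_t|\le C$ and $|M_{s,t}|\le C\ell([s,t])$.

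The contribution of $\omega^0$ is the derivative at $\theta=0$ of $\Phi_{b,a}(\omega_\zeta+\theta\sigma\Im\omega^0)y-y$. This function is holomorphic and $O(\varepsilon)$ for $|\theta|\le\varepsilon/(\sigma L\delta^\alpha)$. So this contribution is $O(\sigma L\delta^\alpha)$.

For $k=\Im\omega^1$, let $R_m$ be the left Riemann sum of $\int_IM\,dk$ over $m=2^j$ equal pieces $J$. Then $|R_1|\le CL\delta^\alpha$. Denoting increments by $M_J$ and $k_J$, we have
\[
\sum_J|M_J|^2\le CL^2\Big(\frac\delta m\Big)^{2\alpha}(m+\mathcal E(I)),\qquad
\sum_J|k_J|^2\le CL^2\Big(\frac\delta m\Big)^{2\alpha}\min(m,\mathcal E(I)).
\]
The second bound uses both assumptions on $\omega^1$, and (R3). Since $(m+\mathcal E)\min(m,\mathcal E)\le2m\mathcal E$, the Cauchy--Schwarz inequality gives
\[
|R_m-R_{m/2}|\le CL^2\delta^{2\alpha}\mathcal E(I)^{1/2}m^{\frac12-2\alpha}\le C\varepsilon L\delta^\alpha m^{\frac12-2\alpha}.
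\]
This is summable over $m=2^j$, because $\alpha>\frac14$. The claim follows.

\medskip
\noindent\emph{Step 3: a parabolic equation.} For real $\zeta$ we have $G_\zeta=u(0,x)$, where $u$ solves Kolmogorov's equation
\[
\partial_tu+\sum_i\dot\omega^i_\zeta V_iu+\frac{c_0\sigma^2}2\sum_iV_i^2u=0,\qquad u(1,\cdot)=f .
\]
On each $I=[a,b]\in\mathcal P$ put
\[
\Theta_t=\mathrm{id}+\frac{t-a}\delta(\psi_\zeta-\mathrm{id}),\qquad\Xi_t=\Phi_{a,t}(\omega_\zeta)\circ\Theta_t .
\]
Then $\Xi_a=\Xi_b=\mathrm{id}$. So $U(t,y)=u(t,\Xi_t(y))$ is continuous on $[0,1]$, and it agrees with $u$ at times $0$ and $1$. By the chain rule,
\begin{equation}\label{pde}
\partial_tU+\frac{c_0\sigma^2}2\sum_iW_i^2U-A_\zeta\cdot\nabla U=0,\qquad U(1,\cdot)=f,
\end{equation}
where
\[
W_i=(D\Xi_t)^{-1}V_i(\Xi_t),\qquad A_\zeta=\delta^{-1}(D\Theta_t)^{-1}(\psi_\zeta-\mathrm{id}).
\]

These coefficients are defined for complex $\zeta$, and are holomorphic in $\zeta$. By Cauchy's inequalities and \eqref{imag}, we have on $\R^n$, together with any fixed number of space derivatives,
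\[
W_i-V_i=O(\varepsilon),\qquad A_\zeta=O(\delta^{-1}),\qquad A_\zeta-A_0=O(\sigma L\delta^{\alpha-1}).
\]
Moreover $A_0$ is real. By (E), for $\varepsilon$ small, $\Re\sum_i(W_i\cdot\xi)(W_i\cdot\bar\xi)\ge c|\xi|^2$ for all $\xi\in\C^n$. So \eqref{pde} is a strongly parabolic equation on $\R^n$ with complex coefficients. It has a unique solution $U_\zeta$, holomorphic in $\zeta$, in the Sobolev space with norm
\[
\|U\|^2=\sum_{|\gamma|\le n}\int_{\R^n}|\partial^\gamma U(y)|^2(1+|y-x|^2)^{-n}dy .
\]

In the energy estimate, we integrate by parts the term containing the real field $A_0$. This gives, on $I$,
\begin{align*}
-\frac d{dt}\|U\|^2&\le-c\sigma^2\|\nabla U\|^2+C\delta^{-1}\|U\|^2+C\sigma L\delta^{\alpha-1}\|U\|\,\|\nabla U\|\\
&\le CL^2\delta^{2\alpha-2}\|U\|^2 .
\end{align*}
By \eqref{count} and Sobolev's embedding,
\[
|U_\zeta(0,x)|\le C\exp\Big(CL^2\sum_{I\in\mathcal P}|I|^{2\alpha-1}\Big)\le\exp(CL^Cr^\beta).
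\]
Finally, $U_\zeta(0,x)=G_\zeta$ for real $\zeta$, and hence for $\zeta=i$. \qed

\subsection{The case $H>\frac12$}
Here $Z$ has no Brownian part, and we extract finitely many independent increments instead.

\medskip
\noindent\emph{Step 1: splitting $Z$.} Let $\varphi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0\le j<N$ put $\varphi_j(t)=\varphi(Nt-j)$ and $I_j=[\frac jN,\frac{j+1}N]$. On the line, the squared Cameron--Martin norm of $h$ is a multiple of $\int|\xi|^{2H-1}|\widehat{h'}(\xi)|^2d\xi$, which is at most $C\|h'\|^2_{W^{1,2}}$. By scaling,
\[
\Big|\sum_j a_jN^{-H}\varphi_j\Big|_{\mathcal H_Z}\le C|a|\qquad\text{uniformly in }N.
\]
Hence, for some $c_1>0$, we may write
\[
Z=Z'+c_1N^{-H}\sum_jg_j\varphi_j ,
\]
where the $g_j$ are independent standard Gaussian vectors of $\R^d$, and $Z'$ is a Gaussian process independent of them. The increments of $Z'$ have smaller variances than those of $Z$. So, for a fixed small $c_2$, the event $\Omega_N=\{\|Z'\|_\alpha\le c_2N^\alpha\}$ has probability at least $1-Ce^{-cN^{2\alpha}}$.

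Put $\eta_\zeta=\sigma Z'+\omega_\zeta$. If $N^\alpha\ge CLr$, then on $\Omega_N$
\begin{equation}\label{small}
\|\eta_\zeta\|_{I_j}\le\varepsilon^2\quad\text{for }|\zeta|\le R_N:=\frac{cN^\alpha}{\sigma L},\qquad\text{and}\quad R_N\ge4 .
\end{equation}

\medskip
\noindent\emph{Step 2: holomorphic transition kernels.} Fix $j$ and $y\in\R^n$. Let $V=V(y)$ and $V^+=V^T(VV^T)^{-1}$, which is bounded by (E). For $v\in\C^d$ with $|v|\le4\varepsilon$, let $y'(v)$ be the image of $y$ by the flow on $I_j$ driven by $\eta_\zeta+v\varphi_j$. Put
\[
\Theta(v)=V^+(y'(v)-y)+(1-V^+V)v .
\]
Then $y'(v)=y+V\Theta(v)$, and $|\Theta(v)-v|\le C\varepsilon^2$ by \eqref{small}. By Cauchy's inequalities, $\Theta$ has an inverse $\vartheta_\zeta(w)$ on $|w|\le\varepsilon$. This inverse is holomorphic in $(\zeta,w)$, satisfies $D\vartheta_\zeta=1+O(\varepsilon)$, and is real for real $\zeta,w$. Its range contains the ball of radius $\varepsilon/2$.

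Let $s=c_1\sigma N^{-H}$ and $p_s(v)=(2\pi s^2)^{-d/2}\exp(-\sum v_i^2/2s^2)$. For bounded $\phi$ on $\R^n$ define
\[
T_j\phi(y)=\int_{w\in\R^d,\ |w|\le\varepsilon}\phi(y+V(y)w)\,p_s(\vartheta_\zeta(w))\det D\vartheta_\zeta(w)\,dw .
\]
For real $\zeta$, this is the transition operator over $I_j$, given $Z'$, of the solution driven by $\sigma Z+\omega_\zeta$, killed on a subset of $\{|sg_j|>\varepsilon/2\}$. The killed mass is at most $Ce^{-cN^{2H}}$.

For complex $|\zeta|\le2$, the Schwarz lemma and \eqref{small} give $|\vartheta_\zeta-\vartheta_0|\le C\sigma LN^{-\alpha}$. For real $v$ and complex $e$ we have $\Re\sum(v_i+e_i)^2\ge|v|^2/2-|e|^2$. Changing variables to $v=\vartheta_0(w)$, we get
\[
\|T_j\|_{L^\infty\to L^\infty}\le C\exp(CL^2N^{2H-2\alpha}).
\]

\medskip
\noindent\emph{Step 3: conclusion.} Let $\nu=1+2H-2\alpha$. By the choice of $\alpha$, $\nu<2\alpha$. The function
\[
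G^N_\zeta=\E\big[1_{\Omega_N}T_0\cdots T_{N-1}f(x)\big]
\]
is holomorphic for $|\zeta|<2$ and bounded there by $\exp(CL^2N^\nu)$. For real $\zeta$ it differs from $G_\zeta$ by at most $Ce^{-cN^{2\alpha}}$. The two constants theorem, in each half-disc, gives
\[
|G^{2N}_\zeta-G^N_\zeta|\le C\exp\big(CL^2N^\nu-c'N^{2\alpha}\big),\qquad|\zeta|\le\tfrac32 .
\]
Choose $N_0\le CL^Cr^{1/\alpha}$ such that \eqref{small} holds and the right side is at most $Ce^{-c'N^{2\alpha}/2}$, for all $N\ge N_0$. Then $G^N$ converges uniformly on $|\zeta|\le\frac32$ along $N=2^kN_0$. The limit is $G_\zeta$, since this is so for real $\zeta$. Thus
\[
|G_i|\le C+\exp(CL^2N_0^\nu),
\]
which is the claim with $\beta=\nu/\alpha<2$. \qed

\section{$\PP_t$ in complex time and summation of the development}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Normalize $\|f\|_{C^n_b}=1$. If $H\le\frac12$, let $Y^m$ be the process of Lemma \ref{split}. If $H>\frac12$, let $Y^m=0$. We take $Y^m$, $Z$ and $(\xi_j)$ independent. For $\Re w>0$ define the holomorphic function
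\[
g_m(w)=\E\int_{\R^m}G\Big(Y^m+\sum_{j\le m}v_je_j\Big)\prod_{j\le m}\frac{e^{-v_j^2/2w}}{\sqrt{2\pi w}}\,dv .
\]
For real $w>0$ it equals $\E F(\sigma(Y^m+Z+\sqrt w\,B^{(m)}))$. By (G) and Lemmas \ref{wave} and \ref{split},
\begin{equation}\label{lim}
g_m(w)\longrightarrow\PP_tf(x),\qquad\text{where }t^{2H}=\sigma^2(1+w).
\end{equation}
We now bound $g_m$ uniformly in $m$.

\medskip
\noindent\emph{The contours.} Let $\pi_j$ be the weights of Lemma \ref{wave}. Put $T_j=A\pi_j$, with $A$ so large that $\sum_j\mathbb P(|\xi_j|>T_j)\le\frac14$. Let
\[
\theta=\arg w,\qquad a_0=(\cos\theta)^{-1/2},\qquad a=a_0|w|^{1/2}.
\]
Define the odd function $\gamma_j:\R\to\C$ by
\[
\gamma_j(\xi)=\sqrt w\,\xi\quad(0\le\xi\le T_j),\qquad\gamma_j(T_j+u)=\sqrt w\,T_j+au\quad(u\ge0).
\]
It is $a$-Lipschitz, and $|\Im\gamma_j|\le|w|^{1/2}T_j$. By \eqref{trivial}, we may move the integral in $v_j$ onto this contour. This gives
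\[
g_m(w)=\E\Big[G(\omega)\prod_{j\le m}J_j(\xi_j)\Big],\qquad\omega=Y^m+\sum_{j\le m}\gamma_j(\xi_j)e_j,
\]
where
\[
J_j(\xi)=\frac{\gamma_j'(\xi)}{\sqrt w}\exp\Big(\frac{\xi^2}2-\frac{\gamma_j(\xi)^2}{2w}\Big).
\]
We have $J_j=1$ on $(-T_j,T_j)$. Since $\cos^2(\theta/2)\ge\cos\theta$,
\[
\Re\big(\gamma_j(T_j+u)^2/w\big)=T_j^2+2T_jua_0\cos(\theta/2)+u^2\ge(T_j+u)^2 .
\]
So $|J_j|\le a_0$ everywhere, and
\begin{equation}\label{tv}
\E\prod_j|J_j(\xi_j)|^2\le\prod_j\big(1+a_0^2\,\mathbb P(|\xi_j|>T_j)\big)\le e^{a_0^2/4}.
\end{equation}

\medskip
\noindent\emph{The size of $G(\omega)$.} Let $\mathcal K$ be the set of $(y,\xi^0)\in C^1\times\R^m$ such that $|\xi^0_j|\le T_j$ for all $j$, and the pair $(y,\sum\xi^0_je_j)$ has rough H\"older norm at most $C_0$. By (G) we can fix $C_0$, independent of $m$, so that $(Y^m,\xi)\in\mathcal K$ with probability at least $\frac12$.

By Borell's inequality \cite{Bor}, outside an event of probability $e^{-r^2/2}$ we can write
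\[
(Y^m,\xi)=(y,\xi^0)+(h,v),
\]
with $(y,\xi^0)\in\mathcal K$ and $(h,v)$ of Cameron--Martin norm at most $r$. Then $\omega=\omega^0+\omega^1$, with
\[
\omega^0=y+\sqrt w\sum_j\xi_j^0e_j,\qquad\omega^1=h+\sum_j\big(\gamma_j(\xi_j)-\gamma_j(\xi_j^0)\big)e_j .
\]
By the definition of $\mathcal K$, $\|\omega^0\|_\alpha\le C(1+a)$. By the Lipschitz bound, (R3) and Lemmas \ref{wave} and \ref{split}, $|\omega^1|_*\le C(1+a)r$. Finally, by Lemma \ref{wave},
\[
|\Im\omega^1_{s,t}|\le2|w|^{1/2}\sum_jT_j|e_j(t)-e_j(s)|\le Ca|t-s|^\alpha .
\]
So Proposition \ref{tube} applies with $L=C(1+a)$, and for $r\ge1$
\[
\mathbb P\big(|G(\omega)|>\exp(CL^Cr^\beta)\big)\le e^{-r^2/2}.
\]
Since $\beta<2$, this yields $\E|G(\omega)|^2\le\exp(C'L^{C'})$. Together with \eqref{tv}, we obtain
\[
|g_m(w)|\le\exp\big(C(1+a+a_0)^C\big),\qquad\text{uniformly in }m\text{ and }\sigma\le\sigma_0 .
\]

By \eqref{lim} and Vitali's theorem, $\PP_tf(x)$ extends holomorphically in $\tau=t^{2H}$ to $\Re\tau>\sigma^2$. The extensions given by different $\sigma$ agree. For $0<\Re\tau\le T$, take $\sigma_0^2=T$, $\sigma^2=\Re\tau/2$ and $w=\tau/\sigma^2-1$. Then $\Re w=1$ and $a=a_0^2=|w|\le2|\tau|/\Re\tau$, which gives the stated bound.
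\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Put $z_0=t^{-2H}$, $g(z)=\mathbf Q_{1/z}f(x)$ and $b=\mathcal Bf(\cdot,x)$. For $\gamma\in(0,1)$ let
\[
\Omega=\{w:\Re w\ge|\Im w|^\gamma\},
\]
and orient $\partial\Omega$ upwards. For $w\in\Omega$ and $z=z_0+w/R$, we have $|z|/\Re z\le1+|w|^{1-\gamma}$. By part (2), we can fix $\gamma$ close to $1$ so that
\begin{equation}\label{hR}
h_R(w):=g(z)/z\quad\text{satisfies}\quad|h_R(w)|\le Ce^{C|w|^\gamma}\ \text{ on }\Omega,
\end{equation}
uniformly in $R$ and $x$.

Fix $\gamma'\in(\gamma,1)$. By \eqref{chi}, $|\Lambda(w)|\le Ce^{-|w|^{\gamma'}/2}$ on $\partial\Omega$, and between $\partial\Omega$ and the imaginary axis. Fourier inversion and Cauchy's theorem then give
\begin{equation}\label{four}
\frac1{2\pi i}\int_{\partial\Omega}e^{-ws}\Lambda(w)\,dw=\chi(s),\qquad s\ge0 .
\end{equation}
By dominated convergence and $\chi(0)=1$,
\begin{equation}\label{conv}
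\frac1{2\pi i}\int_{\partial\Omega}h_R(w)\Lambda(w)\,dw\longrightarrow\frac{g(z_0)}{z_0}\qquad\text{as }R\to\infty.
\end{equation}
The convergence is uniform in $x$, by part (2) and Cauchy's inequalities near $z_0$.

Now fix $R$, put $S=a_\chi R$, and let
\[
D(w)=h_R(w)-\int_0^Se^{-(z_0+w/R)s}b(s)\,ds .
\]
By part (1), $e^{a_\chi w}D(w)$ is bounded on the positive axis. By \eqref{hR}, it is $O(e^{C|w|^\gamma})$ on $\partial\Omega$ and of exponential type in $\Omega$. Each of the two halves of $\Omega$ lies in a quadrant. So, by the Phragm\'en--Lindel\"of principle, $e^{a_\chi w-C'w^\gamma}D(w)$ is bounded in $\Omega$ for $C'$ large. With \eqref{chi}, this gives
\[
|D(w)\Lambda(w)|\le C\exp\big(C'|w|^\gamma-|w|^{\gamma'}\big)\quad\text{on }\Omega .
\]
Closing the contour to the right, we get $\int_{\partial\Omega}D\Lambda\,dw=0$. By \eqref{four}, the left side of \eqref{conv} is therefore equal to $\int_0^\infty e^{-z_0s}b(s)\chi(s/R)\,ds$. A change of variables ends the proof.
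\end{proof}

\begin{example}\label{heis}
Let $\frac14<H<\frac12$. On $\R^3$ consider the Heisenberg fields $V_1=\partial_1$ and $V_2=\partial_2+x_1\partial_3$. They are hypoelliptic, with linear rather than bounded coefficients. There is $f\in\mathcal A$ such that $\PP_tf(0)$ has no holomorphic extension to $\Re t^{2H}>0$.
\end{example}

\begin{proof}
For $f=f(x_3)$ we have $\PP_tf(0)=\E f(t^{2H}A)$, with $A=\int_0^1B^1dB^2$. Let $\mu_1\ge\mu_2\ge\cdots$ be the singular values of the Hilbert--Schmidt form $\int h\,dk$ on the Cameron--Martin space. Then
\[
\E e^{i\lambda A}=\prod_k(1+\lambda^2\mu_k^2)^{-1/2}.
\]
Take a nonzero $u\in C_c^\infty(0,1)$, and test the form on the two families $N^{-H}u'(Nt-j)$ and $N^{-H}u(Nt-j)$, $0\le j<N$. By scaling, their linear combinations have norm at most $C$ times the $\ell^2$ norm of the coefficients. The matrix obtained is $cN^{-2H}$ times the identity. So $\mu_N\ge cN^{-2H}$, and $\sum\mu_k^p=\infty$ for $p=\frac1{2H}\in(1,2)$.

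Suppose that the extension exists for every bounded holomorphic $f$ on $|\Im x_3|<1$. Fix $\theta\in(\pi H,\frac\pi2)$. By the closed graph theorem, the value of the extension at $e^{i\theta}$ is a continuous functional of $f$. Applying it to $e^{i\lambda x_3}$ gives
\[
\Sigma(\lambda):=\sum_k\log|1+\lambda^2\mu_k^2e^{2i\theta}|\ge-C\lambda,\qquad\lambda\ge1 .
\]
Also $\Sigma(\lambda)=O(\lambda^2)$ near $0$. Hence the following quantity is bounded below as $R\to\infty$:
\[
\int_0^R\frac{\Sigma(\lambda)}{\lambda^{p+1}}\,d\lambda=\sum_k\mu_k^p\,I(R\mu_k),\qquad I(y)=\int_0^y\frac{\log|1+\lambda^2e^{2i\theta}|}{\lambda^{p+1}}\,d\lambda .
\]
The integrand of $I$ is first negative and then positive, and $I(\infty)=\frac{\pi\cos p\theta}{p\sin(\pi p/2)}<0$. So $I<0$ on $(0,\infty)$. By Fatou's lemma the sum tends to $-\infty$, a contradiction.
\end{proof}

\section{Application to the characterization of invariant measures}

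\begin{proof}[Proof of Theorem \ref{inv}(1)]
Let $f_\xi(x)=e^{i\langle\xi,x\rangle}$, with $\xi\in\R^n$, or $\xi\in\mathbb Z^n$ on the torus. These functions belong to $\mathcal A$. The coefficients of $\Gamma_k$ are bounded, so by Fourier transform $\Gamma_k^*\mu=0$ if and only if $\int\Gamma_kf_\xi\,d\mu=0$ for all $\xi$.

If $\mu$ is invariant, these equations follow by integrating \eqref{dev}, as in \cite{BC}. Conversely, suppose that they hold for all $k\ge1$. By Theorem \ref{main}(1), the function $s\mapsto\int\mathcal Bf_\xi(s,x)\,\mu(dx)$ is analytic on $[0,\infty)$. It is equal to $\int f_\xi\,d\mu$ near $0$, and hence everywhere. Integrating the formula of Theorem \ref{main}(3), we get $\int\PP_tf_\xi\,d\mu=\int f_\xi\,d\mu$ for all $t$ and $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}(2)]
Use coordinates $(x,y)$ on $(\R/2\pi\mathbb Z)^2$, and let $\mu$ be the normalized Lebesgue measure. Let $a_1(y)$ and $a_2(y)$ be smooth, nonnegative and nonzero, with disjoint supports. Put
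\[
U(x,y)=\sum_{j=1,2}a_j(y)(\cos jx,\sin jx)\in\R^2,
\]
and consider the elliptic system
\[
V_1=\partial_y,\qquad V_2=\partial_x,\qquad(V_3,V_4)=\varepsilon U\partial_x .
\]

Suppose for a moment that one of the $a_j$ is replaced by $0$. A translation in $x$ then rotates the pair $(V_3,V_4)$. Since the law of $B$ is rotation invariant, $\Gamma_k$ commutes with these translations. On functions of $y$ it acts as $\partial_y^{2k}/(2^kk!)$. So $\Gamma_k^*\mu=0$ for $k\ge1$. Near each point, our system coincides with one of these two simpler systems. The equation $\Gamma_k^*\mu=0$ is local, so it holds for our system.

We now show that $\int\PP_t\cos x\,d\mu\ne0$ for suitable $t$ and $\varepsilon$. For $\varepsilon=0$ the solution is $\bar x_s=x+B^2_s$, $y_s=y+B^1_s$. The difference $x_s-\bar x_s$ solves an equation driven by $\varepsilon$ times finitely many rough integrals, which have moments of all orders. So we may develop in $\varepsilon$, with a remainder $O(\varepsilon^3)$. The terms of order $0$ and $1$ vanish.

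To compute the term of order $2$, first replace $(B^3,B^4)$ by its piecewise linear interpolation, and let $K_N(s,u)$ be the covariance of the derivative of one component. Write $U_s=U(\bar x_s,y_s)$, $U'_s=\partial_xU(\bar x_s,y_s)$ and $f=\cos$. The coefficient of $\varepsilon^2$ is
\[
\iint_{0<s<u<t}K_N\int\E\big[f'(\bar x_t)\,U'_u\cdot U_s+f''(\bar x_t)\,U_u\cdot U_s\big]\,d\mu\,ds\,du .
\]
After an integration by parts in $x$, the bracket becomes
\[
\sin(\bar x_t)\,U_u\cdot U'_s=\sin(\bar x_t)\sum_{j,l}l\,a_j(y_u)a_l(y_s)\sin(j\bar x_u-l\bar x_s).
\]
Only the terms $j\ne l$ survive the integration in $x$. Put
\[
m(r)=\frac1{2\pi}\int\E\,a_1(y)a_2(y+B^1_r)\,dy .
\]
This function is positive for $r>0$, and it vanishes to infinite order at $0$. Since $|K_N(s,u)|\le C|u-s|^{2H-2}$, we may let $N\to\infty$. The coefficient of $\varepsilon^2$ is therefore
\[
H(2H-1)\iint_{0<s<u<t}(u-s)^{2H-2}\,m(u-s)\,\Delta(s,u)\,ds\,du,
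\]
where
\[
\Delta(s,u)=\tfrac12\,\E\cos(B^2_t-2B^2_u+B^2_s)-\E\cos(B^2_t+B^2_u-2B^2_s).
\]
For small $t$ we have $\Delta<0$ throughout the domain of integration. So the coefficient is nonzero when $H\ne\frac12$, and $\mu$ is not invariant for small $\varepsilon\neq0$.
\end{proof}

\section{Appendix: On rough paths and Gaussian expansions}

\subsection{Rough flows}
Let $q=1/(\alpha+\frac12)$ if $H\le\frac12$, and $q=1/\alpha$ otherwise. In both cases $\alpha+1/q>1$. We use the following facts.

\medskip
\noindent(R1) \cite[Chapter 9]{FV3}. If $\omega$ is a geometric rough path and $h$ has finite $q$-variation, then the translate $\omega+h$ is well defined, and
\[
\|\omega+h\|_I\le C(\|\omega\|_I+\|h\|_{q\text{-var};I}).
\]
The map $(\omega,h)\mapsto\omega+h$ is uniformly continuous on bounded sets.

\medskip
\noindent(R2) \cite[Chapter 10]{FV3}. For smooth vector fields which are bounded with their derivatives, the solution is uniformly continuous in $\omega$ on bounded sets, uniformly in the starting point. Moreover
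\[
|\Phi_{s,t}(\omega)y-y|\le C\|\omega\|_{[s,t]}\qquad\text{when }\|\omega\|_{[s,t]}\le1,
\]
and likewise for the inverse flow.

Under (A), we apply this in $\R^{2n}$ to the fields $V_j$ and $iV_j$, cut off outside a strip. Suppose that the trajectory stays in a smaller strip, where the cutoff equals $1$. Then the solution is holomorphic in $y$, and in the parameters $\zeta_j$ when $\omega=\sum\zeta_j\omega_j$ for a fixed joint rough path $(\omega_j)$. Indeed, it is a locally uniform limit of solutions of holomorphic ordinary differential equations.

\medskip
\noindent(R3) \cite{FV1}. The Cameron--Martin space $\mathcal H$ of $B$ satisfies $|h|_*\le C|h|_{\mathcal H}$, on any fixed time interval. If $H\le\frac12$, then
\[
\|h\|_{q\text{-var};I}\le C|I|^\alpha\mathcal E_h(I)^{1/2}.
\]

\subsection{Gaussian rough paths}
Let $\kappa=(H-\alpha)/2$ and $H'=H-\kappa$. Let $Y$ be a centered Gaussian process with independent components and $Y_0=0$. We denote by $[Y]$ the least $K$ such that, for all $i$ and $0\le s<t\le u<v\le1$,
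\[
\E|Y^i_{s,t}|^2\le K|t-s|^{2H'},\qquad|\E Y^i_{s,t}Y^i_{u,v}|\le K\int_s^t\!\!\int_u^v|a-b|^{2H'-2}\,da\,db .
\]
This is a form of the Coutin--Qian condition.

\medskip
\noindent(G) \cite{CQ}, \cite[Section 3]{FV2}, \cite[Chapter 15]{FV3}. If $[Y]\le K$, then the piecewise linear interpolations of $Y$ converge to a geometric rough path, and
\[
\E\exp(c\|Y\|_\alpha^2/K)\le2 .
\]
If $\sup_m[Y^m]<\infty$ and the covariances converge, then the corresponding rough paths converge in law. For $H>\frac12$, these statements reduce to the theorems of Kolmogorov and Fernique.

\subsection{Two decompositions of the noise}

\begin{lemma}\label{wave}
We can write $B=\sum_{j\ge1}\xi_je_j$, where the $\xi_j$ are independent standard Gaussian variables and each $e_j$ is a smooth function times a coordinate vector. We have $|\sum v_je_j|_{\mathcal H}\le|v|_{\ell^2}$. There are weights $\pi_j\ge cj^{\kappa/2}$ such that
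\[
\sum_j\pi_j|e_j(t)-e_j(s)|\le C|t-s|^{H'},\qquad s,t\in[0,1].
\]
Moreover $\sup_m[B^{(m)}]<\infty$ and $[B-B^{(m)}]\to0$.
\end{lemma}

\begin{proof}
By Meyer, Sellan and Taqqu \cite{MST}, each component of $B$ is of the form
\[
\sum_{k,l\in\mathbb Z}\xi_{k,l}\,e_{k,l},\qquad e_{k,l}(t)=2^{-kH}\big(\Psi(2^kt-l)-\Psi(-l)\big),
\]
with $\Psi$ in the Schwartz class. The Cameron--Martin bound holds for any such series. Put $\pi_{k,l}=(2+|k|+|l|)^\kappa$, and enumerate the terms by increasing weight.

For $t\in[0,1]$ and $k\ge0$, we have $\pi_{k,l}\le C2^{k\kappa}(1+|2^kt-l|)^\kappa$. By the rapid decay of $\Psi$ and $\Psi'$,
\begin{align*}
\sum_l\pi_{k,l}|e_{k,l}(t)-e_{k,l}(s)|&\le C2^{-kH'}\min(1,2^k|t-s|),\\
\sum_l\pi_{k,l}^2|e_{k,l}'(s)e_{k,l}'(t)|&\le C2^{2k(1-H')}(1+2^k|t-s|)^{-2}.
\end{align*}
For $k<0$, the same sums are at most $C|k|2^{k(1-H)}|t-s|$ and $Ck^22^{2k(1-H)}$. Summing over $k$, we obtain $C|t-s|^{H'}$ and $C|t-s|^{2H'-2}$ respectively. Therefore any subseries $Y$ whose weights are all at least $\pi$ satisfies $[Y]\le C\pi^{-2}$.
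\end{proof}

The next lemma splits off a Brownian motion. For related decompositions see \cite{Che}.

\begin{lemma}\label{split}
Let $H\le\frac12$. There are $c_0>0$ and centered Gaussian processes $Y^m$ on $[0,1]$, with $C^1$ paths and independent components, such that:
\begin{enumerate}
\item $\sup_m[Y^m]<\infty$;
\item the covariance of each component converges to $R(s,t)-c_0\min(s,t)$;
\item $|h|_*\le C$ on the Cameron--Martin unit ball of $Y^m$, uniformly in $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be a step function supported in $[0,2]$. The variance of $\int\phi\,dB^1$ is a multiple of $\int|\xi|^{1-2H}|\hat\phi(\xi)|^2d\xi$. This is at least $c\|\phi\|_2^2$, because $\int_{|\xi|\le\eta}|\hat\phi|^2\le C\eta\|\phi\|_2^2$. So $R(s,t)-c_0\min(s,t)$ is a covariance on $[0,2]$ for some $c_0>0$. Let $Y$ have independent components with this covariance, and put
\[
Y^m_t=m\int_0^{1/m}(Y_{t+a}-Y_a)\,da .
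\]
Property (2) is clear.

The increments of $Y$ have smaller variances than those of $B$, and its disjoint increments have the same covariances as those of $B$. Hence $\E|Y^{m,i}_{s,t}|^2\le|t-s|^{2H}$, and
\[
|\E\dot Y^{m,i}_s\dot Y^{m,i}_t|=m^2\,|\E Y^i_{s,s+1/m}Y^i_{t,t+1/m}|\le C|t-s|^{2H-2}.
\]
This proves (1).

Finally, the Cameron--Martin unit ball of $Y$ is contained in that of $B$. Each element of the unit ball of $Y^m$ is an average of translates of an element of the unit ball of $Y$, up to a constant. So (3) follows from (R3) and the convexity of $|\cdot|_*$.
\end{proof}

\end{document}
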